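\documentclass[a4paper]{article}
\usepackage{hyperref}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}

\renewcommand\vec{\overrightarrow}
\def\noi{\noindent}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{\bf Time-Minimal Trajectories of a Dissipative Two-level
System: an Elementary Regularity Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of the structure theorem of Bonnard,
Chyba and Sugny for time-minimal trajectories of the two-level
Lindblad equation. One scalar differential identity replaces the
normal form and the blowing up. It also shows that a minimizer
with nonzero angular momentum about the polar axis switches at
most once. For zero angular momentum, the original statement omits
two singular situations, and we show that both occur.
\end{abstract}

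\noi\textbf{Keywords.} Time optimal control, switching surface,
Lindblad equation

\section{Introduction}
The state of a two-level quantum system coupled to a Markovian
environment is a point $q=(x,y,z)$ of the \emph{Bloch ball}
$|q|\leq 1$. Under a resonant field, and in the rotating wave
approximation, the \emph{Lindblad equation} reads
\begin{equation}\label{sys}
\begin{aligned}
\dot x&=-\Gamma x+u_2z,\\
\dot y&=-\Gamma y-u_1z,\\
\dot z&=\gamma_--\gamma_+z+u_1y-u_2x.
\end{aligned}
\end{equation}
The control $u=(u_1,u_2)$ is measurable with $|u|\leq 1$. The
dissipation parameters satisfy $\Gamma>0$ and
$2\Gamma\geq\gamma_+\geq|\gamma_-|$, and we set
$\delta=\Gamma-\gamma_+$. The problem is to join two distinct
states in minimum time $T$. It is invariant under rotations about
the $z$-axis. A plane containing this axis is called
\emph{meridian}, and the restriction of (\ref{sys}) to $x=u_2=0$
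is the \emph{2D-system}.

The 2D-system was studied in \cite{SKJ}, and the full system in
\cite{BS} for $\gamma_-=0$ and in \cite{BCS} in general. The
central result \cite[Proposition 1]{BCS}, also stated in
\cite{BS}, is an alternative governed by the momentum $p_\theta$
conjugate to the azimuth. Either $p_\theta=0$, and the minimizer
is a time-minimal solution of the 2D-system in a meridian plane;
or $p_\theta\neq0$, and it consists of smooth extremal arcs which
can be connected only in the equatorial plane $z=0$. The proof
uses spherical coordinates and does not discuss arcs contained in
the switching surface. The connections are then examined in
\cite[Proposition 2]{BCS} by means of a truncated normal form and
a polar blowing up.

Blowing up is also the tool of the later local theory of controls
in a disk, due to Agrachev and Biolo \cite{AB} in dimension three;
see \cite{OR} for a limit case in dimension four. In \cite{AB} the
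two control vector fields are assumed independent, which for
(\ref{sys}) fails exactly on $z=0$. For initial points on the
axis, a projection argument shows that nothing is gained by
leaving a meridian plane \cite{WWG}.

Our purpose is to prove both propositions of \cite{BCS} directly
from the maximum principle, with no change of chart, normal form
or blowing up. The location of the connections follows from the
linear independence of two plane vectors, and their number from
one scalar equation. This gives more than was claimed: for
$p_\theta\neq0$ there is \emph{at most one connection on the whole
trajectory}. One correction is unavoidable. \emph{Taken literally,
the assertion for $p_\theta=0$ is false}, because a minimizer can
change its meridian plane along a horizontal singular arc or on
the $z$-axis. We prove the assertion outside these two situations,
and show that in them the trajectory is still a 2D-extremal up to
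a time-dependent rotation.

Section \ref{sec2} contains the proofs; the structure theorem is
Proposition \ref{main}. Section \ref{sec3} gives the two
counterexamples, and the last section draws some physical
consequences.

\section{The bi-input case}\label{sec2}
\subsection{Geometric analysis}
We identify the horizontal plane with $\mathbb{C}$ and write
$a\cdot b=\Re(\bar ab)$, $a\wedge b=\Im(\bar ab)$. If
$p=(p_x,p_y,p_z)$ is the adjoint vector, we set
\[
w=x+iy,\qquad \xi=p_x+ip_y,\qquad v=u_2-iu_1,
\]
and
\begin{equation}\label{hdef}
h=z\xi-p_zw,\qquad p_\theta=w\wedge\xi .
\end{equation}
The pseudo-Hamiltonian is $H_0+v\cdot h$, where
$H_0=-\Gamma\, w\cdot\xi+(\gamma_--\gamma_+z)p_z$. By the maximum
principle \cite{AS}, every time-minimal control has a nowhere
vanishing Lipschitz adjoint vector such that, almost everywhere,
\begin{equation}\label{ext}
\begin{aligned}
\dot w&=-\Gamma w+zv, &\qquad \dot z&=\gamma_--\gamma_+z-v\cdot w,\\
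\dot \xi&=\Gamma\xi+p_zv, & \dot p_z&=\gamma_+p_z-v\cdot\xi,
\end{aligned}
\end{equation}
and $h=|h|v$; moreover $H_r=H_0+|h|$ is a nonnegative constant.
Such a pair $(q,p)$ is an \emph{extremal}. Off the \emph{switching
surface} $\Sigma=\{h=0\}$ we have $v=h/|h|$, and the extremal is
an integral curve of the analytic Hamiltonian vector field
$\vec{H}_r$.

The product rule applied to (\ref{ext}) gives, for any control,
\[
\dot p_\theta=v\wedge h,\qquad
\frac{d}{dt}\langle p,q\rangle=\gamma_-p_z,
\]
and, since $(v\cdot w)\xi-(v\cdot\xi)w=ip_\theta v$,
\begin{equation}\label{hdot}
\dot h=\gamma_-\xi+\delta(z\xi+p_zw)-ip_\theta v .
\end{equation}
Along an extremal, $v\wedge h=0$ and $H_r$ is constant. We have
thus obtained:

\begin{lemma}\label{lem}
Along an extremal, $p_\theta$ is constant, and the $C^1$ function
$E=H_r+\Gamma\langle p,q\rangle$ satisfies
\begin{equation}\label{E}
E=|h|+(\gamma_-+\delta z)p_z,\qquad \dot E=\Gamma\gamma_-p_z .
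\end{equation}
\end{lemma}

The Cartesian form of $p_\theta$ is noted in \cite{BS}. For
$\gamma_-=0$, the relation $E=0$ is used in truncated form in
\cite{BCS}. Near $\Sigma$, the function $E$ agrees to first order,
up to a constant factor, with an auxiliary function used after
blowing up in \cite[Section 4]{AB}. What we exploit is that
(\ref{E}) is exact and holds globally.

\subsection{Regularity analysis}
We call an extremal \emph{exceptional} if at least one of the
following holds:
\begin{itemize}
\item[(H)] $h=0$, $z\neq0$ and $\gamma_-+2\delta z=0$ on a set of
times of positive measure;
\item[(V)] $w=\xi=0$ at some time in $(0,T)$.
\end{itemize}
Both take place inside $\Sigma$. They correspond to the horizontal
and vertical singular lines of the 2D-system.

\begin{proposition}\label{main}
Every time-minimal trajectory has an extremal lift of one of the
following two types.
\begin{itemize}
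\item $p_\theta\neq0$. The lift meets $\Sigma$ at most once, and
never if $\gamma_-=0$. It consists of one arc of $\vec{H}_r$, or
of two such arcs connected in the equatorial plane.
\item $p_\theta=0$. Then $w(t)=r(t)e(t)$, where $|e|=1$ and
$(r,z)$ is an extremal trajectory of the 2D-system. Unless the
lift is exceptional, $e$ is constant: the trajectory lies in a
meridian plane and is, up to a rotation, a time-minimal solution
of the 2D-system with $u=(u_1,0)$.
\end{itemize}
\end{proposition}

\begin{proof}
At times when $z=0$, the velocity $\dot q$ depends on $v$ only
through $v\cdot w$. At these times we replace $v$, measurably, by
a unit vector having the same scalar product with $w$. The
trajectory is unchanged, and we apply the maximum principle to the
new control.

\medskip
\noi\textbf{Case $p_\theta\neq0$:} By (\ref{hdef}), $w$ and $\xi$
are linearly independent. Hence
\[
h=0\iff z=p_z=0,
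\]
which places all contacts with $\Sigma$ in the equatorial plane.
By compactness we also have $|z|+|p_z|\leq C|h|$ on $[0,T]$.

The function $h$ cannot vanish on an interval. There we would have
$|v|=1$, so that $|\gamma_-\xi|=|p_\theta|$ would be a nonzero
constant by (\ref{hdot}), whereas $\dot\xi=\Gamma\xi$.

Let $h(t_0)=0$, so that $E(t_0)=0$. If $\gamma_-=0$, then
$E\equiv0$ and $|h|=|\delta zp_z|\leq|\delta|C^2|h|^2$. This
forces $h=0$ near $t_0$, which has just been excluded. If
$\gamma_-\neq0$, eliminating $p_z$ from (\ref{E}) gives, near
$t_0$,
\[
\dot E=\lambda E-\lambda|h|,\qquad
\lambda=\frac{\Gamma\gamma_-}{\gamma_-+\delta z}>0 .
\]
By variation of constants, and since $h$ vanishes on no interval,
$E<0$ immediately after $t_0$. If $h$ vanished again at some
$t_1>t_0$, then $E(t_1)=0$ and $E$ would have a negative minimum
in $(t_0,t_1)$. But at a critical point of $E$ we have $p_z=0$,
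hence $E=|h|\geq0$. So $h$ has at most one zero.

\medskip
\noi\textbf{Case $p_\theta=0$:} Now $w$ and $\xi$ are collinear.
On each maximal interval where $(w,\xi)\neq(0,0)$, write
\[
w=re,\qquad \xi=se,\qquad v=(\nu+i\mu)e,
\]
where $e$ is a locally Lipschitz unit vector and $r,s,\nu,\mu$ are
real. Then (\ref{ext}) splits into
\begin{equation}\label{2D}
\begin{aligned}
\dot r&=-\Gamma r+\nu z, &\qquad \dot z&=\gamma_--\gamma_+z-\nu r,\\
\dot s&=\Gamma s+\nu p_z, & \dot p_z&=\gamma_+p_z-\nu s,
\end{aligned}
\end{equation}
and
\begin{equation}\label{rot}
r\dot e=i\mu ze,\qquad s\dot e=i\mu p_ze .
\end{equation}
Moreover $h=\Phi e$ with $\Phi=zs-p_zr$, and $\nu\Phi=|\Phi|$. This
condition and (\ref{2D}) are the extremal equations of the
2D-system, with $y=r$ and $u_1=-\nu$. At times when $w=\xi=0$ we
put $r=s=\nu=0$, with $e$ arbitrary. Then $r$ and $s$ are
Lipschitz on $[0,T]$, and (\ref{2D}) holds almost everywhere,
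because a Lipschitz function has zero derivative almost everywhere
on its zero set.

Assume that the lift is not exceptional. As (V) fails, $e$ is
locally Lipschitz on $(0,T)$, and it suffices to show that
$\dot e=0$ almost everywhere. Where $h\neq0$, we have $\mu=0$ and
(\ref{rot}) applies. At almost every time where $h=0$, we have
$\dot h=0$, and (\ref{hdot}) becomes
\[
(\gamma_-+2\delta z)s=0 .
\]
Here $s\neq0$, since otherwise $r\neq0$ and $\Phi=0$ would give
$p=0$. So $\gamma_-+2\delta z=0$. As (H) fails, $z=0$ at almost
all such times, which requires $\gamma_-=0$. The system is then
linear, so $q$ never vanishes. Thus $r\neq0$, and (\ref{rot})
gives $\dot e=0$ again.

After a rotation, $e=i$ and the trajectory is produced by
$u=(-\nu,0)$. It is time-minimal for the 2D-system, whose
trajectories are trajectories of (\ref{sys}).
\end{proof}

\subsection{Classification of the connections}
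The same identities give the local description of
\cite[Proposition 2]{BCS}. That result is expressed with the
latitude $\psi$; one has $z=|q|\sin\psi$, and $|h|=|p_\psi|$ when
$p_\theta=0$. We shall also use the equation for the purity:
\begin{equation}\label{pur}
\frac12\frac{d}{dt}|q|^2=-\Gamma|q|^2+\gamma_-z+\delta z^2 .
\end{equation}

\begin{proposition}\label{class}
Consider the extremals passing at $t=0$ through a point where
$z=p_z=0$, $w\neq0$, $\xi\neq0$ and $H_r\geq0$.
\begin{itemize}
\item Let $\gamma_-=0$ and $\delta\neq0$. The free motion in $z=0$
is a singular trajectory of the 2D-system, time-minimal if
$\delta>0$ and time-maximal if $\delta<0$. Arcs of $\vec{H}_r$
reach or leave the point if and only if $p_\theta=0$ and
$\delta>0$. Along them, $z$ has order $t$ and $h$ has order $t^2$.
\item Let $\gamma_-\neq0$ and $a=\gamma_-\xi(0)$. If
$|a|>|p_\theta|$, extremals through the point exist. Near $t=0$,
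each of them consists of two arcs of $\vec{H}_r$, with a control
discontinuous at $t=0$. For $p_\theta=0$ this is an ordinary
switching, with $h=at+O(t^2)$ and $z=O(t)$. If $|a|<|p_\theta|$,
no arc of $\vec{H}_r$ reaches or leaves the point.
\end{itemize}
\end{proposition}

\begin{proof}
\textbf{Case $\gamma_-=0$:} The system (\ref{2D}) has solutions
with $z=p_z=\nu=0$, on which $\Phi=0$. Their optimality status is
read from $\frac{d}{dt}\ln|q|=-\Gamma+\delta z^2/|q|^2$.

Since $E\equiv0$, we have $|h|=-\delta zp_z$. As before, this
forces $h=0$ near $t=0$ as soon as $|z|+|p_z|\leq C|h|$ there,
which is so if $p_\theta\neq0$. It is also so if $\delta<0$. In
that case $zp_z\geq0$ and $w\cdot\xi=-H_r/\Gamma-zp_z\leq0$, whence
$|h|^2\geq z^2|\xi|^2+p_z^2|w|^2$.

Let $p_\theta=0$ and $\delta>0$. An arc of $\vec{H}_r$ then has
constant $e$ and constant $\nu=\pm1$. From $H_r\geq0$ we get
$r(0)s(0)<0$. For either value of $\nu$, (\ref{2D}) gives
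$\dot\Phi=\delta(zs+p_zr)$ and
\[
z\sim-\nu r(0)t,\qquad p_z\sim-\nu s(0)t,\qquad
\Phi\sim-\nu\delta r(0)s(0)t^2 .
\]
So $\nu\Phi>0$ on both sides of $t=0$, and these arcs are
extremal.

\medskip
\noi\textbf{Case $\gamma_-\neq0$:} Equations (\ref{ext}), with
$|v|\leq1$ and $h=|h|v$, form a differential inclusion whose
right-hand side is upper semicontinuous with nonempty compact
convex values. Such an inclusion has a local solution through
every point \cite[\S7]{F}. Along it, (\ref{hdot}) reads
\[
\dot h=a-ip_\theta v+O(t),
\]
which gives the expansion for $p_\theta=0$. If $|a|>|p_\theta|$,
then $a\cdot\dot h\geq c>0$ and $|h|\leq C|t|$ near $t=0$. Hence
the zero of $h$ is isolated, $H_r$ is constant by continuity, and
$a\cdot v=a\cdot h/|h|$ is at least $c/C$ for $t>0$ and at most
$-c/C$ for $t<0$.

If $|a|<|p_\theta|$, the identity $\xi\wedge h=p_\theta p_z$ gives
$|p_z|\leq|\xi||h|/|p_\theta|$. By (\ref{E}), near $t=0$ we then
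have $E\geq c|h|$ with $c>0$, and $|\dot E|\leq CE$. Since
$E(0)=0$, Gronwall's lemma gives $E=h=0$ near $t=0$.
\end{proof}

The threshold $|a|=|p_\theta|$ is the one produced by the blowing
up in \cite{BCS,AB}. Like \cite{BCS}, we do not decide whether a
connection can occur exactly at the threshold. Proposition
\ref{main} holds in that case as well.

\section{The exceptional cases}\label{sec3}
We construct two minimizers which satisfy neither branch of
\cite[Proposition~1]{BCS}. The first avoids the axis, so that (V)
fails. For the second, $\gamma_-=0$ and $\delta\neq0$, so that (H)
fails. Hence neither exception can be removed from Proposition
\ref{main}.

\subsection{The horizontal case}
Let $\delta>0$, $z_*=-\gamma_-/(2\delta)$ and
$W=\Gamma|q|^2+\delta z_*^2$. By (\ref{pur}),
\[
\dot W=-2\Gamma W+2\Gamma\delta(z-z_*)^2\geq-2\Gamma W ,
\]
with equality on the plane $z=z_*$. So every nonconstant
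trajectory contained in this plane is time-minimal. This property
of the \emph{magic plane} is known \cite{LAGS,WWG}.

Take $(\Gamma,\gamma_+,\gamma_-)=(1,\frac12,-\frac1{10})$, so that
$z_*=\frac1{10}$. Start from $w=\frac12$, $z=z_*$, and apply for a
short time the feedback
\[
v=\Big(-\frac{3}{20|w|}+\frac i2\Big)\frac{w}{|w|} .
\]
Then $|v|<1$ and $z\equiv z_*$, so the trajectory is time-minimal.
The argument of $w$ increases at the rate $1/(20|w|)$, so it lies
in no meridian plane. Since $z\neq0$, the trajectory determines
its control, and $|v|<1$ shows that it contains no arc of
$\vec{H}_r$. The construction persists under small changes of the
parameters.

\subsection{The vertical case}
Take $(\Gamma,\gamma_+,\gamma_-)=(1,2,0)$, and let
$\phi\in[0,\pi/2]$ be the angle between $q$ and the $z$-axis. The
control rotates $q$ with angular speed at most one, so that almost
everywhere
\[
|\dot\phi-\sin\phi\cos\phi|\leq1,\qquad
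\frac{d}{dt}\ln|q|=-(1+\cos^2\phi).
\]
Let $\alpha$ and $\beta$ solve $\dot\alpha=\sin\alpha\cos\alpha-1$
and $\dot\beta=-\sin\beta\cos\beta-1$ with initial value $\pi/4$.
Both decrease to $0$ in finite time, and we extend them by $0$. By
comparison, a trajectory of duration $T$ with $\phi=\pi/4$ at both
ends satisfies $\phi(t)\geq m_T(t)=\max(\alpha(t),\beta(T-t))$.
Therefore
\[
\ln\frac{|q(0)|}{|q(T)|}\leq D(T)=\int_0^T(1+\cos^2m_T(t))\,dt .
\]
Since $m_T(t)$ is nonincreasing in $T$, the function $D$ is
strictly increasing. A trajectory with $\phi=m_T$ achieves
equality, and is thus time-minimal.

For large $T$ we obtain such a trajectory by turning at full speed
to the axis in one meridian plane, following the axis with $u=0$,
and leaving it at full speed in \emph{any other} meridian plane.
This minimizer lies in no meridian plane. Yet all its lifts have
$p_\theta=0$, because $w$ vanishes along it.

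\section{Physical conclusions}
When $p_\theta\neq0$, the optimal field has maximal amplitude, and
its phase is analytic except at one instant at most. A phase jump
requires equal populations at that instant, and unequal relaxation
rates ($\gamma_-\neq0$). The proof of this bound applies to any
extremal with $p_\theta\neq0$ having no arc inside $\Sigma$. The
bang-bang pattern observed numerically on such extremals in
\cite{BCS} therefore consists, with at most one exception, of
rapid but smooth transitions.

When $p_\theta=0$, the populations and the purity evolve as they
do under a real field. The phase of the coherence is fixed modulo
$\pi$, except on the magic plane and on the axis, where it can be
changed at no cost in time.

\end{document}
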